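# On the number of hypersurfaces through a random Galois orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a prime power, and let $m=\binom{n+d}{n}$. We show that the proportion of points of $\mathbb P^n(\mathbb F_{q^m})$ which lie on no hypersurface of degree $d$ defined over $\mathbb F_q$ tends to $\prod_{i\ge1}(1-q^{-i})$ as $n\to\infty$, uniformly in $d$. This proves a conjecture of Asgarli, Love and Yip. We also determine the limiting distribution of the number of such hypersurfaces, and prove a Cohen–Lenstra law for the $p$-adic version of the problem.

## 1. Introduction

Let $q$ be a prime power, and let $S_d$ be the space of forms of degree $d$ in $X_0,\dots,X_n$ with coefficients in $\mathbb F_q$. Its dimension is $m=\binom{n+d}{n}$. For a point $P\in\mathbb P^n(\mathbb F_{q^r})$, we write
$$h(P)=\dim_{\mathbb F_q}\{F\in S_d : F(P)=0\}.$$
This is the number of independent hypersurfaces of degree $d$ containing the Galois orbit of $P$. We always have $h(P)\ge\max(m-r,0)$.

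Evaluation at $P$ is an $\mathbb F_q$-linear map from a space of dimension $m$ to a space of dimension $r$. It is natural to compare it with a uniformly random linear map $\mathbb F_q^m\to\mathbb F_q^r$. Let $\rho_a$ be the probability that the kernel of such a map has dimension $a$. Our main result is the following.

**Theorem** (Theorem 13). *Let $q$ be any prime power. Assume that $n\ge200$, $d\ge1$ and $r\ge m-n/25$. If $P$ is uniformly distributed in $\mathbb P^n(\mathbb F_{q^r})$, then*
$$\sum_{a\ge0}\big|\Pr(h(P)=a)-\rho_a\big|\le q^{-n^2/100}.$$

Asgarli, Ghioca and Reichstein [1] proved that a point with $h(P)=0$ exists when $r=m$ and $q>2$. Their result generalizes the primitive element theorem. Asgarli, Love and Yip [2] settled the case $q=2$, and showed that $h(P)=\max(m-r,0)$ is attained for every $r$. They then considered the proportion $\mu(q,n,d)$ of points of $\mathbb P^n(\mathbb F_{q^m})$ with $h(P)=0$, and conjectured [2, Section 8] that
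$$\mu(q,n,d)\longrightarrow\prod_{i=1}^\infty(1-q^{-i})\qquad\text{as } n,d\to\infty .$$
The case $r=m$, $a=0$ of the theorem proves this conjecture, and shows that $d$ need not grow (Corollary 14). We also show that the cokernel of evaluation at a random $p$-adic point follows the Cohen–Lenstra distribution (Theorem 15). For fixed $n$ and $d\to\infty$ we do not prove convergence, but we show that every limit point of $\mu(q,n,d)$ is within $O(q^{-(n-1)(n-2)/2})$ of the product (Proposition 16).

For matrices with independent entries, such laws are known in great generality; see Friedman and Washington [6] and Wood [11]. The evaluation matrix has $rm$ entries but depends on only $r(n+1)$ parameters. The usual approach to structured problems of this kind, as in the work of Heath-Brown [8] and of Fouvry and Klüners [5], is to compute the moments of $q^h$. Asgarli, Love and Yip estimate the first moment. They also apply inclusion–exclusion to intersections of up to three hypersurfaces, controlling reducible intersections through their singular loci by an adaptation of an argument of Poonen [10].

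The moments cannot prove the conjecture in general, because the second moment is already unbounded when $d\ge2n$ (Remark 8). We therefore choose forms vanishing at $P$ one at a time, and stop as soon as their common zero scheme ceases to be integral or becomes singular at $P$. At that step the zero scheme still has the expected dimension, so its points can be counted. An inclusion–exclusion identity with this stopping rule, in the spirit of Brun's combinatorial sieve [7], then recovers the distribution of $h$. As in [2], we count points with the estimates of Cafure and Matera [4] and detect integrality through the singular locus.

**Organization of the paper.** Section 2 fixes notation and collects the facts we need about varieties over finite fields. In Section 3, we bound the probability that random forms fail to generate a prime ideal. In Section 4, we define and estimate truncated moments. In Section 5, we pass from these moments to the distribution of $h$. In Section 6, we prove the main theorem and its $p$-adic version, and improve the bound for large degrees.

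## 2. Preliminaries

We write $Q=q^r$ and $u=m-r$. Varieties are taken over an algebraic closure $\overline{\mathbb F}$ of $\mathbb F_q$. Until Section 6, we assume that $d\ge2$.

It is convenient to work in affine space. Let $x$ be uniformly distributed in $\mathbb F_Q^{n+1}$, and put
$$I(x)=\{F\in S_d:F(x)=0\},\qquad h(x)=\dim_{\mathbb F_q}I(x),\qquad \nu_a=\Pr(h(x)=a).$$

The number of linearly independent $k$-tuples in an $\mathbb F_q$-vector space of dimension $h$ is
$$B_k(h)=\prod_{i=0}^{k-1}(q^h-q^i).$$
In particular, $B_0(h)=1$, and $B_k(h)=0$ for $h<k$. A random linear map $\mathbb F_q^m\to\mathbb F_q^r$ kills a given independent $k$-tuple with probability $Q^{-k}$. Hence
$$M_k:=\sum_a\rho_aB_k(a)=B_k(m)Q^{-k}\le q^{ku}. \tag{1}$$
We will also use the inequality $\prod_{i\ge1}(1-q^{-i})>1/4$.

The *degree* of a closed subset of affine space means the sum of the degrees of its irreducible components.

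**Lemma 1** ([9]; [4, Lemma 2.1]). *Let $V$ and $W$ be closed subsets of affine space. Then $\deg(V\cap W)\le\deg V\cdot\deg W$. If $V$ is defined over $\mathbb F_Q$, then $\#V(\mathbb F_Q)\le\deg V\cdot Q^{\dim V}$.*

**Theorem 2** ([4, Theorem 7.1]). *Let $V$ be an absolutely irreducible affine variety over $\mathbb F_Q$ of dimension $\ell\ge1$ and degree $\delta$. If $Q>2(\ell+1)\delta^2$, then*
$$|\#V(\mathbb F_Q)-Q^\ell|\le(\delta-1)(\delta-2)Q^{\ell-1/2}+5\delta^{13/3}Q^{\ell-1}.$$

It follows that, without any condition on $Q$,
$$|\#V(\mathbb F_Q)-Q^\ell|\le6(\ell+1)\delta^5Q^{\ell-1/2}. \tag{2}$$
Indeed, if $Q\le2(\ell+1)\delta^2$, then the right side of (2) is at least $\delta Q^\ell$, and Lemma 1 applies.

**Definition 3.** A tuple $(F_1,\dots,F_k)\in S_d^k$ is *prime* if, for every $1\le j\le k$, the ideal $(F_1,\dots,F_j)$ of $\overline{\mathbb F}[X_0,\dots,X_n]$ is prime of height $j$. The empty tuple is prime. We denote by $\eta_K$ the proportion of tuples in $S_d^K$ which are not prime.

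Prime tuples are linearly independent, and their initial segments are prime. In particular, $\eta_k\le\eta_K$ for $k\le K$.

For $F=(F_1,\dots,F_k)$, let $V(F)\subset\mathbb A^{n+1}$ be its zero scheme. Let $J(F)\subset\mathbb A^{n+1}$ be the locus where the Jacobian matrix $(\partial F_i/\partial X_j)$ has rank less than $k$. Both are cones, so each of their irreducible components contains the origin.

**Lemma 4.** *If $\dim\big(V(F)\cap J(F)\big)\le n-k-1$, then $(F_1,\dots,F_k)$ is a prime ideal of height $k$.*

*Proof.* Every component of $V(F)$ has dimension at least $n+1-k$, so it has a point outside $J(F)$. At such a point, $V(F)$ is smooth of dimension $n+1-k$. Thus $V(F)$ is a complete intersection, and in particular it is Cohen–Macaulay. Its singular locus has codimension at least two, so it is normal by Serre's criterion. It is also connected, and therefore integral. ∎

## 3. Estimating the proportion of prime tuples

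This section gives two bounds for $\eta_K$. The first holds in every degree and is the one needed for the main theorem. The second allows larger $K$, but requires $d$ to be large.

**Proposition 5.** *Let $1\le K\le n/5$ and $t=\lfloor n/2\rfloor$. Then*
$$\eta_K\le 2^n\,d^{2K}\,q^{-(d-1)(t-K-1)(n-t-2K)}.$$

*Proof.* Let $F=(F_1,\dots,F_K)$ be uniformly distributed in $S_d^K$. Let $\Lambda\cong\mathbb A^{t+1}$ be the subspace $X_{t+1}=\dots=X_n=0$. For $1\le i\le K$ and $t<j\le n$, let $G_{ij}$ be the restriction of $\partial F_i/\partial X_j$ to $\Lambda$.

The coefficients of $G_{ij}$ are the coefficients in $F_i$ of the monomials $X_jX_0^{\alpha_0}\cdots X_t^{\alpha_t}$. Hence the $G_{ij}$ are independent, uniformly distributed forms of degree $d-1$ on $\Lambda$. Give $\mathbb A^K$ the coordinates $\lambda_1,\dots,\lambda_K$, and consider the $n-t$ independent random polynomials
$$g_j=\sum_{i=1}^K\lambda_iG_{ij}\qquad(t<j\le n)$$
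on $\mathbb A^K\times\Lambda$. Each has degree at most $d$.

Let $\mathcal C$ be the collection of irreducible closed subsets $Y\subset\mathbb A^K\times\Lambda$ such that

- $Y$ has codimension at most $2K$,
- $Y$ is not contained in $\{\lambda=0\}$, and
- the projection of $Y$ to $\Lambda$ has dimension at least $t-K$.

We claim that if $F$ is not prime, then all the $g_j$ vanish on some member of $\mathcal C$. For every initial segment $F'$ of $F$, we have $J(F')\subset J(F)$. By Lemma 4, $J(F)$ must therefore have a component of codimension at most $K+1$. This component meets $\Lambda$ at the origin, so $J(F)\cap\Lambda$ contains an irreducible closed subset $Z$ of dimension at least $t-K$.

Over a dense open subset of $Z$, the left kernels of the Jacobian matrix form a vector bundle of positive rank. The closure $Y$ of its total space is irreducible of dimension at least $t-K+1$, and thus has codimension at most $2K$. So $Y\in\mathcal C$, and every $g_j$ vanishes on $Y$. This proves the claim.

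Next, fix any $Y\in\mathcal C$ and any $j$. Choose $i$ such that $\lambda_i$ is not identically zero on $Y$. Once the $G_{i'j}$ with $i'\ne i$ are given, the condition $g_j|_Y=0$ determines $G_{ij}|_Y$. Some $t-K$ of the coordinates $X_0,\dots,X_t$ are algebraically independent on $Y$. There are at least $1+(d-1)(t-K-1)$ monomials of degree $d-1$ in these coordinates, and they are linearly independent on $Y$. Therefore
$$\Pr(g_j|_Y=0)\le q^{-(d-1)(t-K-1)}.$$
The proposition now follows from Lemma 6 below, with $b=n-t$ and $s=2K$. ∎

It remains to prove the lemma used in the last step.

**Lemma 6.** *Let $\mathcal C$ be a collection of irreducible closed subsets of $\mathbb A^N$ of codimension at most $s$. Assume that every irreducible closed subset containing a member of $\mathcal C$ belongs to $\mathcal C$. Let $g_1,\dots,g_b$ be random polynomials over $\mathbb F_q$ of degree at most $d$, and let $0<\sigma\le1$. Suppose that*
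$$\Pr\big(g_j|_Y=0\ \big|\ g_1,\dots,g_{j-1}\big)\le\sigma$$
*for all $j$ and all $Y\in\mathcal C$. Then the probability that $g_1,\dots,g_b$ all vanish on some member of $\mathcal C$ is at most $2^bd^s\sigma^{b-s}$.*

*Proof.* Put $\theta=\sigma/d$, and define
$$\Phi_j=\sum_Y\deg(Y)\,\theta^{\operatorname{codim}Y},$$
where $Y$ runs over those irreducible components of $\{g_1=\dots=g_j=0\}$ which belong to $\mathcal C$. We have $\Phi_0\le1$.

A component counted in $\Phi_j$ is a component of $Y\cap\{g_j=0\}$ for some component $Y$ of $\{g_1=\dots=g_{j-1}=0\}$. By the assumption on $\mathcal C$, this $Y$ is counted in $\Phi_{j-1}$. With conditional probability at most $\sigma$, the polynomial $g_j$ vanishes on $Y$, and $Y$ is unchanged. Otherwise, $Y$ is replaced by components whose codimension is one larger and whose total degree is at most $d\deg Y$. Hence
$$\mathbb E\,\Phi_j\le(\sigma+d\theta)\,\mathbb E\,\Phi_{j-1}=2\sigma\,\mathbb E\,\Phi_{j-1},$$
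and so $\mathbb E\,\Phi_b\le(2\sigma)^b$.

If all the $g_j$ vanish on a member of $\mathcal C$, then some component of their zero set belongs to $\mathcal C$, and $\Phi_b\ge\theta^s$. Markov's inequality finishes the proof. ∎

For large $d$ we can use all the partial derivatives. We do so with Poonen's decoupling by $p$th powers [10], which Bucur and Kedlaya [3] applied to complete intersections.

**Proposition 7.** *Fix $q$ and $n\ge3$, and let $K=n-2$. Then $d^K\eta_K\to0$ as $d\to\infty$.*

*Proof.* Let $p$ be the characteristic, and let $\tau=\lfloor(d-1)/p\rfloor$. If a $K$-tuple is not prime, then by Lemma 4 it has an initial segment $F=(F_1,\dots,F_k)$ for which the cone $V(F)\cap J(F)$ has dimension at least two. This cone then meets one of the hyperplanes $X_i=1$ in an infinite set. We bound the probability of this event for a fixed $k$ and the hyperplane $X_0=1$.

The polynomials $f_i=F_i(1,X_1,\dots,X_n)$ are independent and uniform among polynomials of degree at most $d$. We may generate them as
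$$f_i=f_i^0+\sum_{j=1}^nX_jG_{ij}^p+H_i^p,$$
where the $f_i^0$ are uniform of degree at most $d$, the $G_{ij}$ and $H_i$ are uniform of degree at most $\tau$, and all are independent. On $\mathbb A^k\times\mathbb A^n$, put
$$g_j=\sum_{i=1}^k\lambda_i\frac{\partial f_i}{\partial X_j}=\sum_{i=1}^k\lambda_i\Big(\frac{\partial f_i^0}{\partial X_j}+G_{ij}^p\Big)\quad(1\le j\le n),\qquad g_{n+i}=f_i\quad(1\le i\le k).$$
Let $\mathcal C$ consist of the irreducible closed subsets which are not contained in $\{\lambda=0\}$ and whose projection to $\mathbb A^n$ is not a point. They have codimension at most $n+k-1$. On the event in question, all the $g_j$ vanish on a member of $\mathcal C$.

Reveal the $f_i^0$ first. Then reveal $G_{1j},\dots,G_{kj}$ at step $j\le n$, and $H_i$ at step $n+i$. Fix $Y\in\mathcal C$. As in Proposition 5, and because Frobenius is injective on the function field of $Y$, the vanishing of the current polynomial on $Y$ prescribes the restriction to $Y$ of one new $G_{ij}$ or $H_i$, given the others.

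Some $X_l$ is nonconstant on $Y$, so $1,X_l,\dots,X_l^\tau$ are linearly independent on $Y$. Thus Lemma 6 applies with $\sigma=q^{-\tau-1}$, $b=n+k$ and $s=n+k-1$. Summing over $k$ and over the $n+1$ hyperplanes gives
$$\eta_K\le n(n+1)(2d)^{2n}q^{-\tau-1}.$$
The right side decays exponentially in $d$. ∎

## 4. Estimating the truncated moments

We begin by explaining why the ordinary moments have to be modified.

*Remark 8.* Let $r=m$. The first coordinate of $x$ vanishes with probability $q^{-m}$. In that case $I(x)$ contains $X_0S_{d-1}$, which has dimension $md/(n+d)$. Therefore
$$\mathbb E\,q^{2h(x)}\ge q^{m(d-n)/(d+n)},$$
which is at least $q^{m/3}$ for $d\ge2n$. For a random matrix, the same moment equals $M_2+(q+1)M_1+1\le q+3$.

**Definition 9.** A tuple $F\in I(x)^k$ is *admissible at $x$* if it is prime and $x\notin J(F)$. Let $A_k(x)$ be the number of such tuples, with $A_0(x)=1$. For $k\ge1$, let $D_k(x)$ be the number of linearly independent tuples in $I(x)^k$ which are not admissible at $x$, but whose first $k-1$ entries form an admissible tuple.

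Initial segments of admissible tuples are admissible. Counting the independent one-step extensions of admissible $(k-1)$-tuples, we obtain
$$A_{k-1}(x)\big(q^{h(x)}-q^{k-1}\big)=A_k(x)+D_k(x). \tag{3}$$

For the rest of this section and the next, fix $1\le K\le n$ and put
$$\varepsilon=d^K\eta_K+7(n+1)d^{5K}Q^{-1/2}. \tag{4}$$

**Proposition 10.** *For $1\le k\le K$, we have*
$$|\mathbb E A_k-M_k|\le\varepsilon q^{ku}\qquad\text{and}\qquad\mathbb E D_k\le\varepsilon q^{ku}.$$

*Proof.* Let $F$ be a prime $k$-tuple. Then $V(F)$ is geometrically integral, of dimension $n+1-k$ and degree at most $d^k$. It is generically smooth, so some $k\times k$ minor of the Jacobian matrix is not identically zero on it. This minor has degree at most $kd$, and Lemma 1 gives
$$\Pr\big(x\in V(F)\cap J(F)\big)\le kd^{k+1}Q^{-k-1}. \tag{5}$$
Combining (2) and (5), we get
$$\big|\Pr(F\text{ is admissible at }x)-Q^{-k}\big|\le7(n+1)d^{5K}Q^{-1/2}\cdot Q^{-k}.$$
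The number of prime $k$-tuples lies between $B_k(m)-\eta_Kq^{mk}$ and $B_k(m)$. Summing over them and using $q^{mk}Q^{-k}=q^{ku}$ proves the first inequality.

A tuple $F$ counted by $D_k(x)$ is of one of two kinds. In the first, $F$ is prime and $x\in V(F)\cap J(F)$. By (5), these tuples contribute at most $kd^{k+1}Q^{-1}q^{ku}$ to $\mathbb E D_k$.

In the second, $F$ is linearly independent and not prime, while $(F_1,\dots,F_{k-1})$ is prime. The degree $d$ part of the ideal $(F_1,\dots,F_{k-1})$ is the $\overline{\mathbb F}$-span of its generators. Linear independence is preserved by extension of scalars, so $F_k$ is not in this prime ideal. Hence $V(F)$ has dimension $n+1-k$, and Lemma 1 gives
$$\Pr(x\in V(F))\le d^kQ^{-k}.$$
There are at most $\eta_Kq^{mk}$ tuples of this kind, so they contribute at most $d^k\eta_Kq^{ku}$. Adding the two contributions proves the second inequality. ∎

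## 5. Estimating the distribution of $h$

We now deduce from Proposition 10 that $\nu_a$ is close to $\rho_a$. Define
$$c_{a,k}=\prod_{\substack{0\le i\le k\\ i\ne a}}\frac1{q^a-q^i}\quad\text{for }k\ge a,\qquad c_{a,k}=0\quad\text{for }k<a.$$
For $k\ge a$, we have
$$|c_{a,k}|^{-1}=\prod_{i<a}(q^a-q^i)\prod_{i=a+1}^k(q^i-q^a)\ge\frac1{16}\,q^{a^2+k(k+1)/2-a(a+1)/2}.$$
The left side is a positive integer, and $a^2\ge a(a+1)/2$. Therefore
$$|c_{a,k}|\le\min\big(1,\ 16q^{-k(k+1)/2}\big). \tag{6}$$

We call $x$ *transversal* if the Jacobian matrix of a basis of $I(x)$ has rank $h(x)$ at $x$. This does not depend on the basis. Put
$$T=q^{K\max(u,0)},\qquad\Theta=T\big(q^{-K(K+1)/2}+\varepsilon\big).$$

**Proposition 11.** *The following estimates hold.*

1. *For $0\le a<K$, we have $|\nu_a-\rho_a|\le2T\big(|c_{a,K}|+K\varepsilon\big)$.*
2. *We have $\sum_{a\ge0}|\nu_a-\rho_a|\le72K^2\Theta$.*
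3. *The probability that $x$ is not transversal is at most $37K^2\Theta$.*

*Proof.* Let $a<K$. We show in Lemma 12 below that, for every integer $h\ge0$ and every point $x$,
$$\Big|\mathbf 1_{h=a}-\sum_{k<K}c_{a,k}B_k(h)\Big|\le|c_{a,K}|B_K(h), \tag{7}$$
$$\Big|\mathbf 1_{h(x)=a}-\sum_{k<K}c_{a,k}A_k(x)\Big|\le|c_{a,K}|A_K(x)+\sum_{k=1}^KD_k(x). \tag{8}$$

Average (7) against the distribution $\rho$ and use (1). This gives
$$\Big|\rho_a-\sum_{k<K}c_{a,k}M_k\Big|\le|c_{a,K}|T.$$
Next, average (8) over $x$. By Proposition 10 and (6), replacing $\mathbb EA_k$ by $M_k$ for $1\le k\le K$ costs at most $K\varepsilon T$ in total. The terms $\mathbb ED_k$ contribute at most $K\varepsilon T$ as well. Thus
$$\Big|\nu_a-\sum_{k<K}c_{a,k}M_k\Big|\le|c_{a,K}|T+2K\varepsilon T,$$
and the first assertion follows.

By the first assertion and (6), we have $\sum_{a<K}|\nu_a-\rho_a|\le32K^2\Theta$. Since $B_K(a)\ge B_K(K)\ge q^{K^2}/4$ for $a\ge K$, equation (1) gives
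$$\sum_{a\ge K}\rho_a\le4Tq^{-K^2}\le4\Theta.$$
Both distributions have total mass one, so $\sum_{a\ge K}\nu_a\le36K^2\Theta$. Adding these three bounds proves the second assertion.

Finally, suppose that $h(x)<K$ and that $x$ is not transversal. Then a basis of $I(x)$ is not admissible at $x$. Its shortest non-admissible initial segment shows that $D_k(x)\ge1$ for some $k<K$. By Proposition 10, this has probability at most $K\varepsilon T\le K^2\Theta$. Adding the bound for $\sum_{a\ge K}\nu_a$ proves the third assertion. ∎

To complete the argument, we prove the two sieve inequalities.

**Lemma 12.** *Inequalities (7) and (8) hold for $0\le a<K$.*

*Proof.* Fix $h\ge0$, and for $k\ge0$ put
$$R_k=\mathbf 1_{h=a}-\sum_{j<k}c_{a,j}B_j(h).$$
For $k>a$, consider the Lagrange interpolation product
$$L_k=\prod_{\substack{0\le i<k\\ i\ne a}}\frac{q^h-q^i}{q^a-q^i}.$$
We have $L_{a+1}=c_{a,a}B_a(h)$ and
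$$L_{k+1}-L_k=L_k\,\frac{q^h-q^a}{q^a-q^k}=c_{a,k}B_k(h). \tag{9}$$
Hence $R_k=\mathbf 1_{h=a}-L_k$ for $k>a$. If $h<k$, this is zero. If $h\ge k$, then (9) gives
$$|R_k|=|L_k|=|c_{a,k}|B_k(h)\,\frac{q^k-q^a}{q^h-q^a}\le|c_{a,k}|B_k(h).$$
Taking $k=K$ proves (7).

For $k\le a$, we have $R_k=\mathbf 1_{h=a}\le B_k(h)$. So $|R_k|\le B_k(h)$ for all $k\ge0$. Define $w_k=R_k/B_k(h)$ for $k\le h$, and $w_k=0$ for $k>h$. Then
$$R_k=w_kB_k(h),\qquad|w_k|\le1,\qquad|w_K|\le|c_{a,K}|,\qquad w_0=\mathbf 1_{h=a}.$$

Now take $h=h(x)$, and omit $x$ from the notation. We claim that for $k\ge1$,
$$w_{k-1}A_{k-1}=c_{a,k-1}A_{k-1}+w_k(A_k+D_k). \tag{10}$$
If $k-1>h$, then $A_{k-1}=A_k=D_k=0$. Otherwise, divide the identity $R_{k-1}=c_{a,k-1}B_{k-1}(h)+R_k$ by $B_{k-1}(h)$ to get
$$w_{k-1}=c_{a,k-1}+w_k(q^h-q^{k-1}).$$
Multiplying by $A_{k-1}$ and using (3) gives (10).

Summing (10) over $1\le k\le K$ yields
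$$\mathbf 1_{h=a}=\sum_{k<K}c_{a,k}A_k+w_KA_K+\sum_{k=1}^Kw_kD_k.$$
The bounds on the $w_k$ now give (8). ∎

## 6. Bounds for the convergence to the random matrix law

We first evaluate $\Theta$ in the range of the main theorem. Assume that $n\ge200$, $d\ge2$ and $u\le n/25$. Take $K=\lfloor n/5\rfloor$, and put $e=d-1$, so that $d\le q^e$.

In Proposition 5, we have $t-K-1\ge0.3n-1.5$ and $n-t-2K\ge0.1n$. Hence
$$d^K\eta_K\le q^{\,n+0.6en-e(0.03n^2-0.15n)}\le q^{-e(0.03n^2-1.75n)}\le q^{-n^2/50}.$$

The monomials $X_0^{d-1-l}X_i^lX_j$ with $1\le i\le j\le n$ and $1\le l\le e$ are distinct. So $m\ge en(n+1)/2$, and therefore $r\ge en^2/2$. Consequently,
$$7(n+1)d^{5K}Q^{-1/2}\le q^{\,n+en-en^2/4}\le q^{-n^2/50}.$$

We also have $K(K+1)/2\ge n^2/50-n/10$ and $T\le q^{n^2/125}$. Altogether, $\Theta\le3q^{-0.012n^2+0.1n}$. Since $36n^2\le2^{0.002n^2-0.1n}$ for $n\ge200$, we conclude that
$$150K^2\Theta\le18n^2q^{-0.012n^2+0.1n}\le\tfrac12\,q^{-n^2/100}. \tag{11}$$

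**Theorem 13.** *Let $q$ be any prime power. Assume that $n\ge200$, $d\ge1$ and $r\ge m-n/25$. If $P$ is uniformly distributed in $\mathbb P^n(\mathbb F_{q^r})$, then*
$$\sum_{a\ge0}\big|\Pr(h(P)=a)-\rho_a\big|\le q^{-n^2/100}.$$

*Proof.* The function $h(x)$ is invariant under scaling by $\mathbb F_Q^\times$. So the distribution of $h(P)$ is that of $h(x)$ conditioned on $x\ne0$. It follows that
$$\sum_a|\Pr(h(P)=a)-\nu_a|\le2Q^{-n-1}\le\tfrac12\,q^{-n^2/100}.$$
If $d=1$, evaluation at $x$ is a uniformly random linear map $S_1\to\mathbb F_Q$, and $\nu_a=\rho_a$ for all $a$. If $d\ge2$, Proposition 11 and (11) give $\sum_a|\nu_a-\rho_a|\le\frac12q^{-n^2/100}$. The theorem follows in both cases. ∎

When $r=m$, we have $\rho_0=\prod_{i=1}^m(1-q^{-i})$, which differs from the infinite product by at most $q^{-m}$. Since $m>n$, we obtain the conjecture of Asgarli, Love and Yip.

**Corollary 14.** *For every prime power $q$, every $n\ge200$ and every $d\ge1$,*
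$$\Big|\mu(q,n,d)-\prod_{i=1}^\infty(1-q^{-i})\Big|\le q^{-n^2/100}+q^{-m}.$$
*In particular, $\mu(q,n,d)\to\prod_{i\ge1}(1-q^{-i})$ as $n\to\infty$, uniformly in $d$.*

Transversality allows us to lift Theorem 13 to local rings. Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $\mathcal O_r$ be its unramified extension of degree $r$. For $\xi\in\mathcal O_r^{n+1}$, let $\Gamma(\xi)$ be the quotient of $\mathcal O_r$ by the $\mathcal O$-span of the monomials of degree $d$ in $\xi_0,\dots,\xi_n$.

**Theorem 15.** *Keep the hypotheses of Theorem 13. Let $\xi\in\mathcal O_r^{n+1}$ and $N\in\operatorname{Mat}_{r\times m}(\mathcal O)$ be Haar distributed. Then*
$$\sum_\Gamma\big|\Pr(\Gamma(\xi)\cong\Gamma)-\Pr(\operatorname{coker}N\cong\Gamma)\big|\le q^{-n^2/100},$$
*where $\Gamma$ runs over the isomorphism classes of finitely generated $\mathcal O$-modules. In particular, if $\mathcal O=\mathbb Z_p$, $r=m$ and $\Gamma$ is a finite abelian $p$-group, then*
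$$\Pr(\Gamma(\xi)\cong\Gamma)\longrightarrow\frac1{|\operatorname{Aut}\Gamma|}\prod_{i=1}^\infty(1-p^{-i})$$
*as $n\to\infty$, uniformly in $d$.*

*Proof.* For $d=1$ the two distributions are equal, so assume that $d\ge2$. Consider the $r\times m$ matrices over $\mathcal O$ with a given reduction modulo $\pi$, whose kernel has dimension $a$. After a fixed change of bases, they take the form
$$\begin{pmatrix}1+\pi N_{11}&\pi N_{12}\\ \pi N_{21}&\pi N_{22}\end{pmatrix},$$
where $N_{22}$ has size $(a-u)\times a$. Row and column operations show that such a matrix has the same cokernel as $\pi\Psi$, where
$$\Psi=N_{22}-\pi N_{21}(1+\pi N_{11})^{-1}N_{12}.$$
If $N$ is Haar distributed and we condition on its reduction, then $N_{22}$ is Haar distributed and independent of the other blocks. Hence $\Psi$ is Haar distributed.

We claim that $\Psi$ is also Haar distributed for the evaluation matrix, conditioned on $\xi$ reducing to a given transversal point $x$ with $h(x)=a$. Write $\xi=\xi^0+\pi y$, with $\xi^0$ fixed and $y$ Haar distributed in $\mathcal O_r^{n+1}\cong\mathcal O^{r(n+1)}$. The entries of the blocks $N_{ij}$ are polynomials over $\mathcal O$ in the coordinates of $y$. By Taylor expansion,
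$$\Psi(y)=\Psi(0)+\mathcal L(y)+\pi\,\Xi(y),$$
where $\mathcal L$ is the linear part of $N_{22}$ and $\Xi$ is $1$-Lipschitz.

The last $a$ basis vectors of the source reduce to a basis $F_1,\dots,F_a$ of $I(x)$. The reduction of $\mathcal L$ is the map
$$\mathbb F_Q^{n+1}\to\mathbb F_Q^a,\qquad y\mapsto\Big(\sum_j\frac{\partial F_i}{\partial X_j}(x)\,y_j\Big)_{1\le i\le a},$$
followed in each coordinate by the projection of $\mathbb F_Q$ onto the cokernel of evaluation at $x$. By transversality this composite is surjective, and hence so is $\mathcal L$.

Split the source of $\mathcal L$ as $\ker\mathcal L\oplus W$. For each fixed component in $\ker\mathcal L$, the map $\Psi$ is an isometry from $W$ to a free module of the same rank. It is therefore injective, and so bijective, modulo every power of $\pi$. Thus it preserves Haar measure, which proves the claim.

In both models, then, the conditional distribution of the cokernel depends only on $a$ and is the same, provided that $x$ is transversal. The sum in the theorem is consequently at most
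$$\sum_a|\nu_a-\rho_a|+2\Pr(x\text{ is not transversal})\le146K^2\Theta,$$
and (11) applies. The last assertion follows because Friedman and Washington [6] proved the stated limit for cokernels of Haar distributed $m\times m$ matrices over $\mathbb Z_p$ as $m\to\infty$. ∎

The constants in Theorem 13 come from requiring a bound that is uniform in $d$. For large $d$, we can take $K=n-2$. This improves the exponent and gives information in small dimensions.

**Proposition 16.** *Fix $q$ and $n\ge3$. Then*
$$\limsup_{d\to\infty}\Big|\mu(q,n,d)-\prod_{i=1}^\infty(1-q^{-i})\Big|\le\frac2{(q-1)(q^2-1)\cdots(q^{n-2}-1)}.$$

*Proof.* Take $r=m$ and $K=n-2$, so that $T=1$ and $Q\ge q^d$. By Proposition 7, the quantity $\varepsilon$ in (4) tends to zero as $d\to\infty$. The first assertion of Proposition 11 gives
$$\limsup_{d\to\infty}|\nu_0-\rho_0|\le2|c_{0,K}|=\frac2{(q-1)\cdots(q^K-1)}.$$
Finally, $|\mu(q,n,d)-\nu_0|\le Q^{-n-1}$, and $\rho_0$ tends to the infinite product. ∎

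For example, let $q=2$ and $n=8$. The infinite product is $0.288788\ldots$, and the bound in Proposition 16 is $2/615195$. So for all sufficiently large $d$, the proportion of points of $\mathbb P^8(\mathbb F_{2^m})$ which lie on no hypersurface of degree $d$ over $\mathbb F_2$ is between $0.28878$ and $0.28880$.
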